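\documentclass[letterpaper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ex}{ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}

\numberwithin{equation}{section}

\title{Triangles in graphs without path suspensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\widehat P_k$ be the graph formed by joining one new vertex to every vertex of a path with $k$ edges. Mubayi and Mukherjee proved that for $k=3,4,5$ the maximum number of triangles in an $n$-vertex $\widehat P_k$-free graph is $\lfloor\frac{k-1}{2}\rfloor\frac{n^2}{8}+o(n^2)$, with error term $O(n)$ for $k=3,5$. We give a short proof by double counting. It works for every $k\ge3$ and gives an error of at most $k^2n$ for every $n$. It uses neither the triangle removal lemma nor a stability theorem.
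\end{abstract}

\section{Introduction}

All graphs are finite and simple. A graph is $H$-free if none of its subgraphs, induced or not, is isomorphic to $H$. We write $e(G)$ and $t(G)$ for the numbers of edges and triangles of $G$. The generalized Tur\'an number $\ex(n,K_3,H)$ is the maximum of $t(G)$ over all $H$-free graphs $G$ on $n$ vertices.

Alon and Shikhelman~\cite{AS} found the asymptotics of this function when $\chi(H)\ge4$. Mubayi and Mukherjee~\cite{MM} studied it for the suspensions $\widehat H=K_1\vee H$ of several bipartite graphs $H$. Their asymptotically sharp result \cite[Theorem 1.4]{MM}, whose proof takes up most of their paper, concerns the path $P_k$ with $k$ edges. Throughout, we fix $k\ge3$ and put
\[
s=\left\lfloor\frac{k-1}{2}\right\rfloor,\qquad\text{so that } k\in\{2s+1,2s+2\}.
\]
They proved that $\ex(n,K_3,\widehat P_k)=sn^2/8+o(n^2)$ for $k=3,4,5$, with error term $O(n)$ for $k=3,5$, and conjectured the same asymptotics for all $k$. Each value of $k$ has its own proof. For $k=4$, six configurations are eliminated with the triangle removal lemma, and for $k=5$ an appendix eliminates nine by case analysis.

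Exact values for large $n$ were later found for $k=3$ by Gerbner~\cite{Ge} (see also \cite{Mu}) and for $k=4$ by Hei, Hou and Ma~\cite{HHM}. As reported in \cite{HH}, the conjecture was proved by Dou and Peng and independently by Wang. Hei and Hou~\cite{HH} and Chen and Li~\cite{CL} then determined the exact value for the remaining $k$ and large $n$. Both papers combine the removal lemma with a lemma of Dou and Peng to reach the error term $o(n^2)$. To reduce it to $O(n)$, they apply the Erd\H os--Simonovits stability theorem and analyze the structure of an extremal graph.

For a vertex $v$ of $G$, let $L_v$ be the subgraph induced by its neighborhood $N_G(v)$, and for $X\subseteq V(G)$ let $e(X)$ count the edges inside $X$. Thus $G$ is $\widehat P_k$-free exactly when every $L_v$ is $P_k$-free. Let $K_5^-$ be $K_5$ minus an edge. Our proof rests on one inequality.

\begin{prop}\label{prop:cut}
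Let $G$ be a $\widehat P_k$-free graph, and if $k=4$ assume also that $G$ is $K_5^-$-free. Then for every partition $V(G)=A\cup B$, with empty parts allowed,
\begin{equation}\label{eq:cut}
t(G)\le\frac s2\sum_{a\in A}\deg_G(a)+(k+s)\,e(B).
\end{equation}
\end{prop}

When $B$ is a largest neighborhood, the sum in (\ref{eq:cut}) is at most $n^2/4$ and $e(B)=O(n)$. With one more step for the copies of $K_5^-$ when $k=4$, this gives the following theorem. It contains \cite[Theorem 1.4]{MM}, including the linear error terms.

\begin{thm}\label{thm:main}
For all $k\ge3$ and $n\ge1$,
\begin{equation}\label{eq:main}
\frac{sn^2}{8}-\frac{s^3}{2}\le\ex(n,K_3,\widehat P_k)\le\frac{sn^2}{8}+k^2n.
\end{equation}
\end{thm}

For large $n$ the results of \cite{CL,HH} are more precise, so our contribution is the proof. Its only outside ingredients are Dirac's theorem on Hamilton cycles and the Cauchy--Schwarz inequality, and odd $k$ needs neither.

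Section 2 contains three lemmas on paths. Section 3 proves Proposition~\ref{prop:cut} and Theorem~\ref{thm:main}. Section 4 comments on the error term and on the other two theorems of \cite{MM}.

\medskip
{\bf Note.} Splitting a graph along a largest neighborhood comes from Erd\H os's proof of Tur\'an's theorem~\cite{Er} (see also F\"uredi~\cite{Fu}), and averaging over all neighborhoods appears in \cite{EFPS}. The lower bound construction, and the observation that copies of $K_5$ and $K_5^-$ form blocks when $k=4$, are from \cite{MM}. Degree sums inside neighborhoods are also used to count triangles in \cite{CL,HH}, and the antecedents of our path lemmas are described below. We know the work of Dou and Peng and of Wang only through \cite{CL,HH}.

\section{Preliminaries}

The length of a path is its number of edges, and a single vertex is a path of length $0$. Our first lemma is a weighted form of inequality (3) of \cite{CL}, which is essentially the case of weights $0$ and $1$. That inequality is proved there by a similar induction, as a step toward the lemma of Dou and Peng.

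\begin{lemma}\label{lem:weights}
Let $H$ be a graph, and let $p:V(H)\to\{0,1,2,\ldots\}$ be positive somewhere on each component. Suppose that $p(y)+\ell\le s$ whenever $p(y)>0$ and $H$ has a path of length $\ell$ starting at $y$. Then
\begin{equation}\label{eq:weights}
2e(H)+\sum_{y\in V(H)}p(y)\le s|V(H)|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
We use induction on $|V(H)|$, starting from the graph with no vertices. Let $m\ge1$ be the largest value of $p$, and let $M$ be the set of vertices attaining it. Let $y$ be an end of a longest path in $H[M]$, and let $r$ be the number of neighbors of $y$ in $M$. These neighbors all lie on the path, so $m+r\le s$.

Delete $y$, and raise the value of $p$ at each of its neighbors to $m+1$. Every new component contains such a neighbor. A path of length $\ell$ starting at such a neighbor extends to a path of length $\ell+1$ starting at $y$, so $m+1+\ell\le s$. Hence the hypotheses still hold.

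Consider the change in the left side of (\ref{eq:weights}). We lose $p(y)=m$, and we lose $2$ for each edge $yz$. In return, $p(z)$ grows by $1$ if $z\in M$, and by at least $2$ otherwise. The net loss is at most $m+r\le s$, which completes the induction.
\end{proof}

The next lemma takes the place of the lemma of Dou and Peng. It is in the spirit of Fan's bounds~\cite{Fa} on the average degree outside a longest cycle.

\begin{lemma}\label{lem:off}
Let $L$ be a $P_k$-free graph. Fix a longest path in each component, and let $W$ be the set of vertices on none of these paths. Then
\[
\sum_{y\in W}\deg_L(y)\le s|W|.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:off}]
Let $H=L[W]$, and let $p(y)$ count the neighbors of $y$ outside $W$. The degree sum is then the left side of (\ref{eq:weights}), and $p$ is positive somewhere on each component of $H$.

Suppose that $p(y)>0$ and that $y$ starts a path of length $\ell$ in $H$. Let $v_0\cdots v_q$ be the fixed path in the component of $L$ containing $y$. As this path is longest, each neighbor $v_i$ of $y$ satisfies $\ell+1\le i\le q-\ell-1$, and no two such neighbors are consecutive. Therefore
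\[
2(\ell+1)+2(p(y)-1)\le q\le k-1\le2s+1.
\]
Thus $p(y)+\ell\le s$, and Lemma~\ref{lem:weights} applies.
\end{proof}

Finally, we deduce a well-known refinement of the Erd\H os--Gallai theorem~\cite{EG}. We use Dirac's theorem~\cite{Di}: a graph on $m\ge3$ vertices with minimum degree at least $m/2$ has a Hamilton cycle.

\begin{lemma}\label{lem:dense}
If $C$ is a connected $P_k$-free graph with $e(C)>s|V(C)|$, then $|V(C)|=k=2s+2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Let $X$ be the vertex set of a longest path, and let $m=|X|\le k$. By Lemma~\ref{lem:off}, at most $s(|V(C)|-m)$ edges have an end outside $X$, so $\binom m2\ge e(X)>sm$. This forces $m=k=2s+2$. Now $\binom m2=sm+s+1$, so at most $s$ pairs in $X$ are nonadjacent, and $C[X]$ has minimum degree at least $s+1=m/2$. Hence $C[X]$ has a Hamilton cycle. An edge leaving $X$ would give a longer path, so $X=V(C)$.
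\end{proof}

In particular, each component of a $P_k$-free graph has at most $(k-1)/2$ edges per vertex. So if $G$ is $\widehat P_k$-free and has $n$ vertices, then
\begin{equation}\label{eq:EG}
e(N_G(v))\le\frac{k-1}{2}\cdot n\qquad\text{for every }v\in V(G).
\end{equation}

\section{Suspension of paths}

We first prove Proposition~\ref{prop:cut} and then deduce Theorem~\ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:cut}}

For each $b\in B$, fix a longest path in every component of $L_b$, and let $W_b$ be the set of the remaining vertices of $L_b$. Call an edge $ab$ with $a\in A$ and $b\in B$ \emph{marked} if $a\in W_b$, and let $\mu$ be the number of marked edges. We make one count from $B$ and one from $A$. Each marked edge adds $s$ to the bound for the first count and subtracts $s$ from the bound for the second.

\paragraph{Counting from $B$.}
Let $S$ be the number of ordered triples $(b,x,y)$ such that $bxy$ is a triangle, $b\in B$, and at least one of $x\in W_b$ and $y\in B$ holds. By Lemma~\ref{lem:off}, the number of triples with $x\in W_b$ is
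\[
\sum_{b\in B}\sum_{x\in W_b}\deg_{L_b}(x)\le s\sum_{b\in B}|W_b|\le s\bigl(\mu+2e(B)\bigr).
\]
For the other triples, there are at most $2e(B)$ choices of $(b,y)$. There are then at most $k$ choices of $x$, since $x$ lies on the fixed path in the component of $L_b$ containing $y$. Hence
\begin{equation}\label{eq:B}
S\le s\mu+2(k+s)\,e(B).
\end{equation}

\paragraph{Counting from $A$.}
For $a\in A$, obtain $H_a$ from $L_a$ by deleting all edges inside $B$ and all vertices $b\in B$ for which $ab$ is marked. Give weight $2/3$ to the edges inside $A$ and weight $1$ to the other edges, and write $w(\cdot)$ for the total edge weight of a subgraph.

\begin{clm}\label{clm:weight}
Every component $C$ of $H_a$ satisfies $w(C)\le s|V(C)|$.
\end{clm}

\begin{proof}[Proof of Claim \ref{clm:weight}]
We may assume $e(C)>s|V(C)|$, so $|V(C)|=k=2s+2$ by Lemma~\ref{lem:dense}. This is impossible for odd $k$. It is also impossible for $k=4$, since $V(C)\cup\{a\}$ would span at least nine edges on five vertices. So $k\ge6$. If $C$ has $j$ vertices in $A$, then
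\[
3w(C)\le j(j-1)+3j(k-j)=j(3k-1-2j)\le\frac{(3k-1)^2}{8}=3sk+\frac{1-3k(k-6)}{8}<3sk+1.
\]
As $3w(C)$ is an integer, $w(C)\le sk$.
\end{proof}

Summing over all components of all the graphs $H_a$ gives
\begin{equation}\label{eq:A}
\sum_{a\in A}w(H_a)\le s\sum_{a\in A}|V(H_a)|=s\sum_{a\in A}\deg_G(a)-s\mu.
\end{equation}

\paragraph{Adding the counts.}
Every triangle contributes at least $2$ to $S+\sum_{a\in A}w(H_a)$:
\begin{itemize}
\item A triangle inside $A$ contributes weight $2/3$ at each of its three vertices.
\item Consider a triangle $aa'b$ with $a,a'\in A$ and $b\in B$. If $ab$ is marked, then $S$ counts $(b,a,a')$. Otherwise $a'b$ is an edge of weight $1$ in $H_a$. Exchanging $a$ and $a'$ gives a second contribution of $1$.
\item For a triangle $bb'x$ with $b,b'\in B$, both $(b,x,b')$ and $(b',x,b)$ are counted by $S$.
\end{itemize}
So $2t(G)$ is at most the sum of the right sides of (\ref{eq:B}) and (\ref{eq:A}). The terms $s\mu$ cancel, and (\ref{eq:cut}) follows.\hfill$\Box$

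\subsection{Proof of Theorem \ref{thm:main}}

For the lower bound we recall the construction of \cite{MM}. We may assume $n\ge2s$, as otherwise the bound is negative. Split $n$ vertices into sets $A$ and $B$, where $|A|$ is a multiple of $2s$ within distance $s$ of $n/2$. Cover $A$ by disjoint copies of $K_{s,s}$, and add all edges between $A$ and $B$. Each neighborhood induces $K_{s,|B|}$ or a disjoint union of copies of $K_{s,s}$, so its paths have length at most $2s<k$. The number of triangles is $\frac s2|A||B|\ge\frac s2\left(\frac{n^2}{4}-s^2\right)$.

For the upper bound, let $G$ be a $\widehat P_k$-free graph on $n$ vertices, and write $d(v)=\deg_G(v)$. Since the bound increases with $n$, we may assume that $G$ has no isolated vertices.

\subsubsection{The upper bound for $k\ne4$.}

Let $B$ be the neighborhood of a vertex of maximum degree, and let $A=V(G)\setminus B$. Then $\sum_{a\in A}d(a)\le|A||B|\le n^2/4$. By (\ref{eq:cut}) and (\ref{eq:EG}),
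\[
t(G)\le\frac{sn^2}{8}+\frac{(k+s)(k-1)}{2}\cdot n\le\frac{sn^2}{8}+k^2n,
\]
as required.\hfill$\Box$

\subsubsection{The upper bound for $k=4$.}

Here $s=1$. Call an induced copy of $K_5$ or $K_5^-$ in $G$ a \emph{block}. For every block $Q$,
\begin{equation}\label{eq:block}
\text{no vertex outside $Q$ is adjacent to both ends of an edge of $Q$.}
\end{equation}
Indeed, each edge $uv$ of $Q$ has an end, say $u$, that is adjacent to all other vertices of $Q$. The graph $Q-u$ contains a $4$-cycle, hence a path of length $3$ starting at $v$. A common neighbor of $u$ and $v$ outside $Q$ would extend it to a $P_4$ in $L_u$.

By (\ref{eq:block}), a triangle with an edge in $Q$ lies in $Q$. Any two edges of a block are linked by a sequence of triangles in which consecutive triangles share an edge, so distinct blocks are edge-disjoint. Let $G_0$ be obtained from $G$ by deleting the edges of all blocks. Then $G_0$ is $K_5^-$-free and $t(G)=t(G_0)+\sum_Qt(Q)$.

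Apply (\ref{eq:cut}) to $G_0$ with $B=N_G(v)$, use (\ref{eq:EG}), and average over $v\in V(G)$. A vertex $u$ lies outside $B$ for $n-d(u)$ choices of $v$, and $n-d(u)\le n^2/(4d(u))$. Thus
\begin{equation}\label{eq:G0}
t(G_0)\le\sum_{u\in V(G)}\deg_{G_0}(u)\cdot\frac{n-d(u)}{2n}+\frac{15n}{2}\le\frac n8\sum_{u\in V(G)}\frac{\deg_{G_0}(u)}{d(u)}+\frac{15n}{2}.
\end{equation}

Each block $Q$ satisfies a similar bound. If $K$ is a set of $r$ pairwise adjacent vertices of $Q$, then $\sum_{u\in K}d(u)\le4r+(n-5)\le n+15$ by (\ref{eq:block}). By Cauchy--Schwarz, $\sum_{u\in K}1/d(u)\ge r^2/(n+15)$. If $Q\cong K_5$, we multiply this inequality for $K=V(Q)$ by $4$. If $Q\cong K_5^-$, we add the inequalities for its two copies of $K_4$ and multiply by $2$. In both cases the coefficient of $1/d(u)$ is at most $\deg_Q(u)$. So $\sum_{u\in V(Q)}\deg_Q(u)/d(u)$ is at least $100/(n+15)$ or $64/(n+15)$, respectively. As $t(K_5)=10$ and $t(K_5^-)=7$, we get
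\begin{equation}\label{eq:Q}
t(Q)\le\frac{n+15}{8}\sum_{u\in V(Q)}\frac{\deg_Q(u)}{d(u)}.
\end{equation}

The degrees of a vertex $u$ in $G_0$ and in the blocks add up to $d(u)$. Adding (\ref{eq:G0}) to the inequalities (\ref{eq:Q}) therefore gives
\[
t(G)\le\frac{n(n+15)}{8}+\frac{15n}{2}<\frac{n^2}{8}+10n,
\]
and Theorem~\ref{thm:main} follows.\hfill$\Box$

\section{Concluding Remarks}

By \cite{CL,HH}, $\ex(n,K_3,\widehat P_k)=\frac s8n^2+\frac{s(s-1)}{12}n+O(1)$ for fixed $k$. So for $k\ge5$ the error term in our upper bound has the right order in both $n$ and $k$. Our argument does not recover the exact value.

The other two theorems in the introduction of \cite{MM} state that $\ex(n,K_3,K_{1,a,b})=o(n^{3-1/a})$ for $1\le a\le b$, and that $\ex(n,K_3,\widehat C_{2\ell})=o(n^{2+1/\ell})$ for $\ell\ge2$. They already have a short proof, due to Methuku \cite[Section 6]{MM}. For completeness we give a condensed version, for which we claim no new idea. It uses the removal lemma~\cite{RS}: if an $n$-vertex graph has $o(n^3)$ triangles, then some set $F$ of $o(n^2)$ edges contains an edge of every triangle.

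\begin{thm}[Methuku]\label{thm:methuku}
Let $1<\alpha<2$, and suppose that for all $m$, every $H$-free graph on $m$ vertices has at most $cm^\alpha$ edges. Then $\ex(n,K_3,\widehat H)=o(n^{1+\alpha})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:methuku}]
In a $\widehat H$-free graph $G$ on $n$ vertices, each vertex lies in at most $cn^\alpha$ triangles, so a set $F$ as above exists. Fix a positive integer $r$, and let $n\ge r$. Only $o(n)$ vertices meet more than $n/r$ edges of $F$, and they lie in $o(n^{1+\alpha})$ triangles. For any other vertex $v$, cover $N_G(v)$ by $r$ subsets of size at most $3n/r$, each containing every $x$ with $vx\in F$. A triangle $vxy$ with $vx\in F$ has its edge $xy$ inside one of these $H$-free subsets. Hence $t(G)\le nrc(3n/r)^\alpha+o(n^{1+\alpha})$. Since $\alpha>1$ and $r$ is arbitrary, the result follows.
\end{proof}

The hypothesis holds for $K_{a,b}$ with $2\le a\le b$ and $\alpha=2-1/a$ by \cite{KST}, and for $C_{2\ell}$ with $\alpha=1+1/\ell$ by \cite{BS}. When $a=1$, every edge lies in fewer than $b$ triangles, so $t(G)\le b|F|=o(n^2)$. For $a\ge2$, Calbet and Goenka~\cite{CG} have improved the bound for $K_{1,a,b}$ by a power of $\log n$, without the removal lemma.

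\end{document}
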